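\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vare}{\varepsilon}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Encl}{\operatorname{Encl}}
\newcommand{\FC}{\operatorname{FillCont}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\cur}[1]{[\![#1]\!]}

\begin{document}

\title[A Filling Inequality for Scalar Curvature]{A Filling Inequality for Scalar Curvature and a new Intrinsic Flat Collapsing Theorem}
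\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed oriented Riemannian $m$-manifold with positive scalar curvature bounds inside a set whose $(m+1)$ dimensional Hausdorff content is at most $C_m\int \Scal^{-1/2}$. This intrinsic form of the Heintze-Karcher-Ros inequality holds in every dimension with no spin hypothesis. It implies that manifolds with $\Scal\ge\sigma_j$ and volume $o(\sqrt{\sigma_j})$ have no intrinsic flat limit other than zero, and we show this rate is sharp for $m\ge3$. When scalar curvature is only bounded below and volume is bounded above, we prove that the Hausdorff measure of the limit is at most the limiting volume of the regions where scalar curvature stays bounded. The proofs apply finite dimensional Morse theory to a space of probability densities.
\end{abstract}

\maketitle

\section{Introduction}

We begin with two ways of measuring how much a manifold encloses. Both depend only on distances and on the fundamental class. Unless stated otherwise, manifolds are smooth, closed, connected, oriented and Riemannian, of dimension $m\ge 2$. We write $C_m$ for constants depending only on $m$.

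\begin{defn}\label{defn-encl}
Let $F=(f_0,\dots,f_m):M^m\to\R^{m+1}$, where each $f_i$ is $1$-Lipschitz, for example the distance from a point $p_i$. Let $w_F(z)$ be the winding number of $F$ about $z\notin F(M)$. The volume enclosed by $F$ is
\be
\Encl(F)=\mathcal{L}^{m+1}\{z:\ w_F(z)\neq 0\}.
\ee
\end{defn}

\begin{defn}\label{defn-content}
Embed $M^m$ isometrically in $L^\infty(M)$ by $x\mapsto d(x,\cdot)$. The filling content, $\FC(M)$, is the infimum of $\sum r_i^{m+1}$ over all finite unions of open balls $U=\bigcup B(z_i,r_i)\supset M$ such that $[M]=0$ in $H_m(U;\mathbb{Z})$.
\end{defn}

Our main theorem is that scalar curvature controls both:

\begin{thm}\label{thm-filling}
If $M^m$ has $\Scal>0$ and $F$ is as in Definition~\ref{defn-encl}, then
\be
\FC(M)\le C_m\int_M \frac{1}{\sqrt{\Scal}}
\qquad\text{and}\qquad
\Encl(F)\le C_m\int_M \frac{1}{\sqrt{\Scal}}.
\ee
\end{thm}

This determines how much volume a sequence with large scalar curvature needs in order to survive in the intrinsic flat limit:

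\begin{thm}\label{thm-collapse}
(a) Suppose $M_j^m$ have $\Scal>0$ and $\int_{M_j}\Scal^{-1/2}\to0$. This holds, for instance, if
\be
\Scal\ge\sigma_j>0 \text{ on } M_j \qquad\text{and}\qquad \vol(M_j)/\sqrt{\sigma_j}\to 0.
\ee
If $M_j$ converge in the intrinsic flat sense, then the limit is the zero space.

(b) If $m\ge3$, every manifold $M^m$ is the intrinsic flat limit of manifolds $M_j^m$ with $\Scal\ge\sigma_j\to\infty$ and $\vol(M_j)/\sqrt{\sigma_j}$ bounded.
\end{thm}

The same method applies to sequences with only a lower bound on scalar curvature and an upper bound on volume. Regions where the scalar curvature blows up may have definite volume, but they can be left out when estimating the measure of the limit:

\begin{thm}\label{thm-semicont}
Let $K_0,V_0>0$. Suppose $M_j^m$ have $\Scal\ge -K_0$ and $\vol(M_j)\le V_0$, and converge in the intrinsic flat sense to $(X,d,T)$. Then
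\be\label{eq-semicont}
\mathcal{H}^m(X)\le \lim_{L\to\infty}\,\liminf_{j\to\infty}\,\vol\{x\in M_j:\ \Scal(x)\le L\}.
\ee
\end{thm}

\begin{rmrk}
Suppose that $\Scal\ge-K_0$, $\vol(M_j)\le V_0$, $\diam(M_j)\le D_0$, and that $\vol\{\Scal\le L\}\to0$ for every $L$. By (\ref{eq-semicont}) and Wenger's Compactness Theorem \cite{Wen}, the whole sequence converges to the zero space. On the other hand, Sormani's uniform tetrahedral property forces a nonzero limit \cite{Sor}, \cite[Theorem 5.2]{PS}. So among manifolds with these three bounds it implies $\vol\{\Scal\le L\}\ge v$ for uniform constants $L,v>0$.
\end{rmrk}

\begin{rmrk}
Our estimates count sets without multiplicity. We do not prove that Gromov's filling volume may replace the filling content in Theorem~\ref{thm-filling}, nor that the mass of $T$ may replace $\mathcal{H}^m(X)$ in Theorem~\ref{thm-semicont}.
\end{rmrk}

\section{Examples}

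\begin{example}
Let $M^m\subset\R^{m+1}$ be an embedded hypersurface with $\Scal>0$, bounding a domain $\Omega$. Its mean curvature satisfies $H\ge\sqrt{m\Scal/(m-1)}$. The Heintze-Karcher-Ros inequality \cite{Ros} then gives
\be
\vol(\Omega)\le\frac{m}{m+1}\int_M\frac1H\le\frac{\sqrt{m(m-1)}}{m+1}\int_M\frac1{\sqrt{\Scal}},
\ee
with equality for round spheres. So Theorem~\ref{thm-filling} is optimal up to the constant. In that theorem $F$ is only Lipschitz, and nothing is known about the mean curvature of its image.
\end{example}

The next two examples use the sewing technique of Basilio, Dodziuk, Kazaras and Sormani \cite{BDS, BKS}. We need the following form of the Gromov-Lawson tunnel \cite{GL1, Swe}. If $m\ge3$ and $\Scal>\sigma$, then an oriented connected sum at two points can be performed inside arbitrarily small balls about them, keeping $\Scal>\sigma$, with a tunnel of arbitrarily small diameter and volume.

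\begin{lem}\label{lem-sew}
Let $m\ge3$ and let $N$ be a finite disjoint union of oriented round $m$-spheres with $\Scal>\sigma$. Let $F$ be a map from $N$ to a Banach space $E$ which is $1$-Lipschitz on each sphere. For every $\eta>0$ there is a connected manifold $M'$ with $\Scal>\sigma$ and $\vol(M')\le\vol(N)+\eta$, whose intrinsic flat distance from the integral current space defined by $F_\#\cur{N}$ is at most $C_m\eta(\vol(N)+1)$.
\end{lem}

\begin{proof}
Choose finitely many pairs $(p_k,q_k)$, with all the points distinct, such that for any $x,y\in N$ some $k$ has $d(x,p_k),d(y,q_k)<\eta/4$. Let $\delta$ be small. For each $k$ take a cylinder
\[
S^{m-1}(\delta)\times[0,\|F(p_k)-F(q_k)\|]
\]
and close it with two $\delta$-rescaled copies of a fixed cap of positive scalar curvature. Join its tips to $p_k$ and $q_k$ by tunnels of diameter and volume less than $\delta$, attached inside $B(p_k,\delta)$ and $B(q_k,\delta)$. This gives $M'$, with $\Scal>\sigma$. Let $N_\delta\subset M'$ be the complement in $N$ of the $2\delta$-balls about these points. Then $\vol(M'\setminus N_\delta)\to0$ as $\delta\to0$.

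Define $F':M'\to E$ to be $F$ on $N_\delta$. On each $2\delta$-ball, precompose $F$ with the radial map which collapses the $\delta$-ball to its center and stretches the remaining annulus linearly. Let $F'$ be constant on the tunnels and caps, and let it follow the segment from $F(p_k)$ to $F(q_k)$ at unit speed along the $k^{th}$ cylinder. Then $F'$ is $2$-Lipschitz and $F'_\#\cur{M'}=F_\#\cur{N}$.

Outside a fixed number of annuli of diameter $O(\delta)$, the map $F'$ is locally $1$-Lipschitz. Thus $\|F'(x)-F'(y)\|\le d_{M'}(x,y)+O(\delta)$. For $x,y\in N_\delta$, a path through a suitable cylinder shows $d_{M'}(x,y)\le\|F(x)-F(y)\|+\eta+O(\delta)$. So for small $\delta$ the map $F$ changes distances on $N_\delta\subset M'$ by at most $2\eta$, and
\[
d(x,z)=\inf_{x'\in N_\delta}\big(d_{M'}(x,x')+\eta+\|F(x')-z\|\big)
\]
defines a metric on $M'\sqcup E$ extending both given metrics. Embed this space isometrically in a Banach space. The straight line homotopy from the inclusion of $M'$ to $F'$ has mass at most $C_m\int_{M'}d(x,F'(x))$. The integrand is at most $\eta$ on $N_\delta$ and is bounded independently of $\delta$ elsewhere. Taking $\delta$ small completes the proof.
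\end{proof}

\begin{example}\label{ex-foam}
Here we prove Theorem~\ref{thm-collapse}(b). Embed $M$ in $E=L^\infty(M)$. Coning off a triangulation gives finitely many Lipschitz maps $\Psi_a:[0,1]^{m+1}\to E$ with $\sum_a\partial\Psi_{a\#}\cur{[0,1]^{m+1}}=\cur{M}$. Cut each cube into $j^{m+1}$ equal cubes $Q$. Each $\partial\Psi_{a\#}\cur{Q}$ is the push forward of a round sphere of radius $\Lambda/j$ under a $1$-Lipschitz map, where $\Lambda$ does not depend on $j$.

Let $N_j$ be the union of these spheres and $F_j:N_j\to E$ the resulting map. The interior faces cancel, so
\be
F_{j\#}\cur{N_j}=\cur{M},\qquad \Scal_{N_j}=m(m-1)j^2/\Lambda^2,\qquad \vol(N_j)=Cj.
\ee
Lemma~\ref{lem-sew} with $\sigma_j=j^2/\Lambda^2$ and $\eta=j^{-2}$ gives the required sequence.
\end{example}

\begin{example}\label{ex-radius}
Let $N$ consist of the unit sphere in $\R^{m+1}$, together with tiny spheres which $F$ sends to the points of an $\eta$-dense subset of the unit ball. As $\eta\to0$, the manifolds of Lemma~\ref{lem-sew} have bounded volume and converge to the unit sphere with its chordal distance. Their filling radii tend to $0$, because the sphere bounds the ball and the ball lies within $O(\eta)$ of $M'$. So a small filling radius does not make the intrinsic flat limit vanish, even when volume is bounded.
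\end{example}

\section{Intrinsic Flat Convergence}

Sormani and Wenger \cite{SW} defined the intrinsic flat distance as the infimum of the flat distances between images under isometric embeddings into a common space, using the currents of Ambrosio-Kirchheim \cite{AK}. A limit $(X,d,T)$ consists of an integral current $T$ and its set of positive lower density, $X$, which is countably $\mathcal{H}^m$ rectifiable. By \cite[Theorem 4.2]{SW}, a convergent sequence and its limit embed isometrically in one complete separable space $Z$ in which
\be\label{eq-flat}
\cur{M_j}-T=R_j+\partial S_j,\qquad \mathbf{M}(R_j)+\mathbf{M}(S_j)\to0.
\ee

Sormani's tetrahedral property and sliced filling volumes \cite{Sor, PS} use distance functions to show that parts of a sequence survive in the limit. Gromov \cite{Gr2} proposed applying this convergence to scalar curvature, and the resulting conjectures are collected in \cite{Sor2}. Recent results on preserving lower scalar curvature bounds include \cite{MY, VF, ICS}. These assume that volumes converge, which we do not.

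Filling radius and filling volume were introduced by Gromov \cite{Gr1}, and fillings measured by Hausdorff content were studied in \cite{LLNR}. Gromov and Lawson \cite{GL2} gave the first filling radius estimates from $\Scal\ge\sigma>0$, in dimension three. The recent width theorem of \cite{OA} bounds the filling radius in all dimensions. By Example~\ref{ex-radius}, such bounds do not by themselves control intrinsic flat limits.

We need a filling each of whose points lies near a definite amount of the volume of $M$. We build it from probability densities. For a smooth positive function $\rho$ with $\int_M\rho=1$, set
\be
\Ent(\rho)=-\int\rho\log\rho,\qquad \Var_\rho(f)=\int f^2\rho-\Big(\int f\rho\Big)^2 .
\ee
Let $P(\rho)$ be the least constant such that $\Var_\rho(f)\le P(\rho)\int|\nabla f|^2\rho$ for all Lipschitz functions $f$.

\begin{defn}\label{defn-adm}
Given $\vare\in(0,1)$ and $s>0$, the pair $(\rho,s)$ is $\vare$-admissible if
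\begin{align}
P(\rho)&\le s, \label{A1}\\
\Ent(\rho)&\ge \tfrac m2\log(2\pi e s)-\vare, \label{A2}\\
s\int \Scal\,\rho&\le m+1, \label{A3}\\
\iint d(x,y)\rho(x)\rho(y)&\le 3\sqrt{ms}. \label{A4}
\end{align}
\end{defn}

The model is a Euclidean Gaussian with variance $s$ in each direction. The next theorem moves the fundamental class through admissible pairs from a small scale to any given scale. It has no curvature hypothesis.

\begin{thm}\label{thm-densities}
Given $M^m$, $\vare\in(0,1)$ and $s_1>0$, there exist a finite dimensional affine space $\mathcal{A}$ of smooth functions, an open set $\Omega\subset\mathcal{A}\times(0,(1+\vare)s_1)$ of $\vare$-admissible pairs, and a continuous map $J:M\to\Omega$, $J(x)=(\rho_x,s_0)$, such that
\be\label{eq-near}
\int d(x,\cdot)\rho_x\le\tfrac32\sqrt{ms_0}\qquad\forall x\in M,
\ee
and $J_*[M]$ is homologous in $\Omega$ to a singular cycle, possibly zero, in $\Omega\cap\{s\ge s_1\}$.
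\end{thm}

Conditions (\ref{A1})--(\ref{A4}) are modeled on the estimates of Perelman, Hein-Naber and Bamler for conjugate heat kernels \cite{Per, HN, Bam}, although we run the Ricci flow only for an arbitrarily short time. Embeddings of manifolds into spaces of measures appear in \cite{BCG, GM}. Bounding a Morse index through a trace of the Hessian goes back to Andreotti-Frankel \cite{AF}, and to Sha \cite{Sha} for partial traces.

\section{Admissible Densities}

Here we prove Theorem~\ref{thm-densities}. We first record the Morse theory we need.

\begin{lem}\label{lem-morse}
Let $\Pi\subset\R^k$ be a compact convex polytope with nonempty interior, and let $a<b_0<b_1<b$. Let $\Phi(p,\tau)\ge-1$ be smooth on $\Pi\times[a,b]$ and positive on its boundary, with $0$ as a regular value. Suppose that $\Hess_p\Phi$ has at most $m-1$ nonpositive eigenvalues wherever
\be\label{eq-crit}
\Phi=0,\qquad d_p\Phi=0,\qquad\partial_\tau\Phi>0,\qquad\tau\le b_1.
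\ee
Then every $m$-cycle in $\Omega=\{\Phi<0\}$ is homologous in $\Omega$ to a cycle in $\Omega\cap\{\tau\ge b_0\}$.
\end{lem}

\begin{proof}
For $\kappa>0$ set $B=-\tau-\kappa\log(-\Phi)$ on $\Omega$. Then $B\ge-\tau$, and both $B$ and $|dB|$ tend to infinity at $\partial\Omega$. At a critical point of $B$ we have $d_p\Phi=0$ and $|\Phi|=\kappa\,\partial_\tau\Phi$, and
\be\label{eq-hessB}
\Hess B=\frac{\kappa}{|\Phi|}\Big(\Hess\Phi+\frac{(\partial_\tau\Phi)^2}{|\Phi|}\,d\tau^2\Big).
\ee

We claim that for small $\kappa$, this Hessian has at most $m-1$ nonpositive eigenvalues at every critical point with $B\ge-b_1$. Otherwise take counterexamples $z_i\to z$ with $\kappa_i\to0$. At $z$ we have $\Phi=0$, $d_p\Phi=0$ and $\partial_\tau\Phi\ge0$. Since $0$ is a regular value, $\partial_\tau\Phi(z)>0$. Thus $|\Phi(z_i)|$ is comparable to $\kappa_i$, and the critical values tend to $-\tau(z)$. So $z$ satisfies (\ref{eq-crit}).

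Let $V\subset\R^k$ be a subspace of codimension at most $m-1$ on which $\Hess_p\Phi(z)$ is positive definite. The coefficient of $d\tau^2$ inside the parentheses in (\ref{eq-hessB}) tends to infinity along $z_i$. Hence $\Hess B(z_i)$ is positive definite on $V\times\R$ for large $i$, which proves the claim.

Fix such a $\kappa$ and add a small generic linear function to $B$. We obtain a proper Morse function $\tilde B$, bounded below, whose critical points are close to those of $B$. Take a regular value $c$ near $-(b_0+b_1)/2$. Then $\{\tilde B\le c\}\subset\{\tau\ge b_0\}$, and all critical points above $c$ have index at most $m-1$. Up to homotopy, $\Omega$ is obtained from $\{\tilde B\le c\}$ by attaching cells of dimension at most $m-1$. So $H_m(\Omega,\{\tilde B\le c\})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-densities}]
We will use Perelman's energy
\be
\mathcal{E}(\rho)=\int\Big(\frac{|\nabla\rho|^2}{\rho}+\Scal\,\rho\Big).
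\ee

\emph{Step 1: the smallest scale.} Let $g(t)$ be the short time Ricci flow starting at the given metric $g$. Fix a small $t>0$. Let $\nu_x$ be the kernel such that $u(x,t)=\int u(\cdot,0)\,\nu_x\,d\!\vol_g$ for all solutions of $\partial_tu=\Delta_{g(t)}u$. It is a smooth positive probability density, depending smoothly on $x$. The Poincar\'e inequality of Hein-Naber \cite[Theorem 1.10]{HN} and Perelman's energy bound \cite[Proposition 1.2]{Per} (see also \cite[Section 5]{Bam}) state that
\be\label{eq-RF}
P(\nu_x)\le 2t\qquad\text{and}\qquad\mathcal{E}(\nu_x)\le\frac m{2t}.
\ee

Perelman's invariant
\[
\mu(g,t)=\inf_\rho\Big(t\,\mathcal{E}(\rho)+\Ent(\rho)-\tfrac m2\log(4\pi t)-m\Big)
\]
tends to $0$ as $t\to0$ \cite[Section 3.1]{Per}, \cite[Chapter 17]{Chow}. By (\ref{eq-RF}),
\be
\Ent(\nu_x)\ge\tfrac m2\log(4\pi et)+\mu(g,t).
\ee
Next take a smooth function on $M\times M$ which is at least $d^2$ and equals $d^2$ near the diagonal. Using it as initial data for the heat equation in the second variable gives $\int d(x,\cdot)^2\nu_x\le 2mt+O(t^2)$, uniformly in $x$.

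Choose first $t$ and then $\eta>0$ small, and set $s_0=2t(1+\eta)^2<s_1$. Then $\rho=\nu_x$ satisfies
\be\label{eq-strict}
\begin{aligned}
(1+\eta)P(\rho)&<s_0, &\qquad \Ent(\rho)&>\tfrac m2\log(2\pi es_0)-\vare,\\
\mathcal{E}(\rho)&<\frac m{s_0}+\frac1{2s_1}, &\qquad \int d(x,\cdot)\rho&<\tfrac32\sqrt{ms_0}.
\end{aligned}
\ee

\emph{Step 2: finitely many variables and constraints.} The four quantities in (\ref{eq-strict}) are continuous on positive densities in the $C^1$ topology. For $P$ this follows from $\Var_\rho(f)=\min_c\int(f-c)^2\rho$. So (\ref{eq-strict}) also holds for $\rho_x=\sum_i\chi_i(x)\nu_{x_i}$, where $\chi_i$ is a sufficiently fine finite partition of unity and $x_i$ lies in the support of $\chi_i$. This defines $J$.

Let $\mathcal{A}$ be the affine hull of the $\nu_{x_i}$. Choose a compact convex polytope $\Pi\subset\mathcal{A}$ of positive functions containing all the $\rho_x$ in its interior. By compactness there are finitely many nonconstant smooth functions $f_k$ such that
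\be\label{eq-finite}
P(\rho)\le(1+\eta)\max_k\frac{\Var_\rho(f_k)}{\int|\nabla f_k|^2\rho}\qquad\forall\rho\in\Pi.
\ee
Write $s=e^\tau$. Fix $a<\log s_0$, $b_0=\log s_1$, $b=\log((1+\vare)s_1)$ and $b_1\in(b_0,b)$. On $\Pi\times[a,b]$ consider the smooth functions
\begin{align*}
\varphi_{1,k}&=(1+\eta)\Var_\rho(f_k)-s\int|\nabla f_k|^2\rho, &
\varphi_2&=\tfrac m2\log(2\pi es)-\vare-\Ent(\rho),\\
\varphi_3&=\mathcal{E}(\rho)-\frac ms-\frac1{2s_1}, &
\varphi_4&=\iint d(x,y)\rho(x)\rho(y)-3\sqrt{ms}.
\end{align*}
Add to this list the function $a-\tau$ and the affine functions defining the facets of $\Pi$, taken to be negative inside. Call the whole list $\{\varphi_\alpha\}$.

By (\ref{eq-strict}) and the triangle inequality, every $\varphi_\alpha$ is negative on $J(M)$. Wherever all $\varphi_\alpha\le0$, the pair $(\rho,s)$ is $\vare$-admissible. Indeed (\ref{A1}) follows from (\ref{eq-finite}), and (\ref{A3}) follows from $\varphi_3\le0$ and $s\le2s_1$.

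\emph{Step 3: the constraints are subsolutions.} Fix a point where all $\varphi_\alpha\le0$. Let $v_1,\dots,v_m$ be any tangent vectors to $\mathcal{A}$ such that the functions $u_i=v_i/\rho$ are orthonormal in $L^2(\rho)$. Note that $\int u_i\rho=0$. Using derivatives along straight lines in $\mathcal{A}$, set
\[
\Box=\partial_\tau-\frac12\sum_{i=1}^m\partial_{v_i}^2 .
\]
We claim that at this point
\be\label{eq-sub}
\Box\varphi_\alpha\le0\qquad\forall\alpha.
\ee
This is clear for $a-\tau$ and for the facets.

Since $\partial_v^2\Var_\rho(f)=-2(\int fv)^2$, Bessel's inequality gives
\[
\Box\varphi_{1,k}=(1+\eta)\sum_i\Big(\int f_ku_i\rho\Big)^2-s\int|\nabla f_k|^2\rho\le\varphi_{1,k}\le0 .
\]
Since $\partial_v^2\Ent=-\int v^2/\rho$, we have $\Box\varphi_2=m/2-m/2=0$. Since $\partial_v^2\mathcal{E}=2\int|\nabla(v/\rho)|^2\rho$, applying (\ref{A1}) to each $u_i$ gives
\[
\Box\varphi_3=\frac ms-\sum_i\int|\nabla u_i|^2\rho\le0 .
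\]
Finally let $h_i(y)=\int d(\cdot,y)u_i\rho$. By Bessel's inequality and (\ref{A1}), we have $\sum_ih_i(y)^2\le\Var_\rho(d(\cdot,y))\le s$. So by the Cauchy-Schwarz inequality,
\[
\Box\varphi_4=-\tfrac32\sqrt{ms}-\sum_i\int h_iu_i\rho\le-\tfrac32\sqrt{ms}+\sqrt{ms}\le0 .
\]

\emph{Step 4: the index bound.} Choose $\Lambda>0$ so large that $\sum_\alpha e^{\Lambda\varphi_\alpha}<1/2$ on $J(M)$. Let $\zeta(\tau)\ge0$ be smooth, with $\zeta=0$ on $[a,b_1]$ and $\zeta(b)=1$. Set
\be
\Phi=\sum_\alpha e^{\Lambda\varphi_\alpha}+\zeta(\tau)-c,
\ee
where $c\in(1/2,1)$ is chosen so that $0$ is a regular value. Then $\Phi\ge-1$, and $\Phi>0$ on the boundary of $\Pi\times[a,b]$. The set $\Omega=\{\Phi<0\}$ contains $J(M)$, and all $\varphi_\alpha$ are negative on $\{\Phi\le0\}$.

Suppose that at a point satisfying (\ref{eq-crit}), the form $\Hess_\rho\Phi$ were nonpositive on an $m$ dimensional subspace. Choose a basis $v_i$ of this subspace as in Step 3. By (\ref{eq-sub}),
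\[
0<\partial_\tau\Phi\le\Box\Phi=\sum_\alpha\Lambda e^{\Lambda\varphi_\alpha}\Big(\Box\varphi_\alpha-\frac\Lambda2\sum_i(\partial_{v_i}\varphi_\alpha)^2\Big)\le0,
\]
a contradiction. So Lemma~\ref{lem-morse} applies to the cycle $J_*[M]$.
\end{proof}

\section{Scalar Curvature}

It remains to convert entropy into volume. By Jensen's inequality, every bounded measurable function $W$ on $M$ satisfies
\be\label{eq-gibbs}
\log\int_Me^{-W}\ge\Ent(\rho)-\int W\rho .
\ee

\begin{prop}\label{prop-cover}
Let $F:M^m\to E$ be a $1$-Lipschitz map to a Banach space, $\vare\in(0,1)$ and $s_1>0$. Let $q>0$ be a continuous function on $M$ such that
\be\label{eq-q}
\int\rho\log q\ge\tfrac12\log s
\ee
for every $\vare$-admissible pair with $s\le2s_1$. Then there is a finite union of open balls $U=\bigcup B(z_i,r_i)\supset F(M)$ with
\be
\sum r_i^{m+1}\le C_m\int_Mq,
\ee
in which $F_*[M]$ is homologous to a singular cycle $\Sigma$, possibly zero. Each point of $\Sigma$ has the form $\int F\rho$ for an $\vare$-admissible pair $(\rho,s)$ with $s_1\le s\le(1+\vare)s_1$.
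\end{prop}

\begin{proof}
Push the homology of Theorem~\ref{thm-densities} into $E$ by the continuous map $(\rho,s)\mapsto\int F\rho$. Add the straight line homotopy from $F(x)$ to $\int F\rho_x$. We obtain a homology from $F_*[M]$ to a cycle $\Sigma$ as above, carried by a compact set $Y\supset F(M)$.

For every $z\in Y$ there is an admissible pair with $s\le 2s_1$ and
\[
\int\|F-z\|\rho\le3\sqrt{ms}.
\]
For $z=\int F\rho$ this follows from (\ref{A4}). On the straight lines it follows from (\ref{A4}), (\ref{eq-near}) and convexity of the norm.

Let $r=\sqrt s$ and let $Q(R)$ be the integral of $q$ over $F^{-1}(B(z,R))$. Apply (\ref{eq-gibbs}) to $W=\|F-z\|/r-\log q$. By (\ref{A2}) and (\ref{eq-q}),
\be
\int_0^\infty Q(ur)e^{-u}\,du=\int_Mq\,e^{-\|F-z\|/r}\ge c_mr^{m+1},\qquad c_m=e^{-1-3\sqrt m}.
\ee
So there is a radius $R_z>0$ with $Q(R_z)\ge c_mR_z^{m+1}/(m+1)!$.

Finitely many of the balls $B(z,R_z)$ cover $Y$. Choose a disjoint subfamily whose triples cover $Y$, and let $U$ be the union of these triples. The disjoint balls have disjoint preimages under $F$, so
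\[
\sum(3R_{z_i})^{m+1}\le 3^{m+1}(m+1)!\,c_m^{-1}\int_Mq.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-filling}]
Take $q=\sqrt{(m+1)/\Scal}$. Then (\ref{eq-q}) follows from (\ref{A3}) and Jensen's inequality. Take $s_1>(m+1)/\min\Scal$. By (\ref{A3}) there is no admissible pair with $s\ge s_1$. So $\Sigma=0$, and $F_*[M]$ bounds in $U$.

With $E=L^\infty(M)$ this is the first inequality. For the second, let $E=\R^{m+1}$ with the maximum norm. Then $w_F=0$ outside $U$, and $\mathcal{L}^{m+1}(U)\le\sum(2r_i)^{m+1}$.
\end{proof}

We now detect an intrinsic flat limit by winding numbers. The use of John's ellipsoid below follows Burago and Ivanov \cite{BI}. We write $|\cdot|$ for Lebesgue measure, as well as for the Euclidean norm.

\begin{lem}\label{lem-chart}
Let $M_j\to(X,d,T)$ inside $Z$ as in (\ref{eq-flat}), and let $\eta\in(0,1)$. Up to an $\mathcal{H}^m$ null set, $X$ is a countable union of disjoint compact pieces. For each piece $X'$ there are a compact set $A\subset\R^m$ with $|A|>0$ and a bounded Lipschitz map
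\[
G=(\psi,h):Z\to\R^m\times\R,\qquad h=\min\{1,d(\cdot,X')\},
\]
with the following properties.
\begin{enumerate}
\item[(i)] $\mathcal{H}^m(X')\le(1+\eta)^m|A|$.
\item[(ii)] $\sum_{i=1}^m|\nabla\psi_i|^2\le m(1+\eta)^2$ almost everywhere on each $M_j$.
\item[(iii)] The winding numbers $w_j$ of $G|_{M_j}$ converge in $L^1$ to an integer valued function $w$.
\item[(iv)] For almost every $y\in A$ there is $\gamma>0$ such that $w(y,t)\ne0$ for almost every $t\in(0,\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Section 4]{AK} and \cite[Lemma 4]{Kir}, we may take pieces $X'=\phi(A)$, where $\phi$ is $(1+\eta)$ bi-Lipschitz for some norm $\|\cdot\|$ on $\R^m$. The restriction of $T$ to $X'$ is $\phi_\#\cur{\theta}$, with $\theta$ integer valued and nonzero almost everywhere on $A$.

Choose linear coordinates so that the Euclidean unit ball is the largest ellipsoid in the unit ball of $\|\cdot\|$. Then $\|y\|\le|y|$, which gives (i). By John's theorem there are unit vectors $e_k$ and weights $c_k>0$ with
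\[
\sum c_k\,e_k\otimes e_k=I,\qquad\sum c_k=m,\qquad|\langle e_k,y\rangle|\le\|y\|.
\]
Extend each $\langle e_k,\phi^{-1}\rangle$ to a bounded $(1+\eta)$-Lipschitz function $\ell_k$ on $Z$, and set $\psi=\sum c_k\ell_ke_k$. Then $\psi=\phi^{-1}$ on $X'$. Since $|\sum c_ka_ke_k|^2\le\sum c_ka_k^2$ for all real $a_k$, we obtain (ii).

The compactly supported integral cycle $G_\#T$ equals $\partial\cur{w}$ for a compactly supported, integer valued $BV$ function $w$. Likewise $G_\#\cur{M_j}=\partial\cur{w_j}$. Write $G_\#S_j=\cur{b_j}$. By (\ref{eq-flat}), $b_j\to0$ in $L^1$, and the total variation of $w_j-w-b_j$ tends to $0$. These functions vanish outside a fixed cube, so (iii) follows.

Since $h\ge0$, we have $w=0$ for $t<0$. Since $G^{-1}(\R^m\times\{0\})=X'$, the restriction of $G_\#T$ to $\{t=0\}$ is $\cur{\theta}$. For almost every $y\in A$, the integer valued $BV$ function $w(y,\cdot)$ is therefore piecewise constant and jumps by $\pm\theta(y)$ at $0$. This gives (iv).
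\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-collapse}(a)]
If $T\ne0$, Lemma~\ref{lem-chart} provides a map $G$ with $w\ne0$. Applying Theorem~\ref{thm-filling} to a fixed multiple of $G$ gives $|\{w_j\ne0\}|\to0$. This contradicts (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-semicont}]
Fix $\eta$, a piece $X'$ from Lemma~\ref{lem-chart}, and $a\in(0,1/2)$. Set
\[
V_{j,L}=\{x\in M_j:\ d(x,X')<2a,\ \Scal(x)\le L\}.
\]
It suffices to prove
\be\label{eq-goal}
\lim_{L\to\infty}\liminf_{j\to\infty}\vol(V_{j,L})\ge e^{-2m\eta}|A|.
\ee
Indeed, finitely many pieces have disjoint $2a$-neighborhoods when $a$ is small. We may then sum (\ref{eq-goal}) over them, apply (i), exhaust $X$, and let $\eta\to0$.

Fix $\vare\in(0,1/2)$. By (iv) there are $\gamma\in(0,a)$ and $A'\subset A$ with $|A'|\ge(1-\vare)|A|$ such that $w\ne0$ almost everywhere on $A'\times(0,\gamma)$. Below we choose $s_1$ small and then $L$ large, both independently of $j$.

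Apply Proposition~\ref{prop-cover} on $M_j$ to a fixed multiple of $G$, with the constant function $q=\sqrt{2s_1}$, and scale back. We obtain a cycle $\Sigma_j$ in $\R^{m+1}$ whose winding number equals $w_j$ outside an open set $U_j$. Here $|U_j|\le C\sqrt{s_1}\,V_0$, where $C$ depends only on $m$ and $G$. For small $s_1$ and all large $j$, (iii) gives
\[
|U_j|+|\{w_j\ne w\}|\le\gamma\vare|A|.
\]
By Fubini's theorem there is a set $A_j\subset A'$ with $|A_j|\ge(1-2\vare)|A|$ such that, for each $y\in A_j$, the cycle $\Sigma_j$ has nonzero winding number about some point $(y,t)$ with $t<\gamma$. The downward ray from this point must meet $\Sigma_j$. So for each $y\in A_j$ there is an $\vare$-admissible pair $(\rho,s)$ on $M_j$ with
\be
\int\psi\rho=y,\qquad\int h\rho<a,\qquad s_1\le s\le s_2:=(1+\vare)s_1.
\ee

By (\ref{A1}) and Chebyshev's inequality, $\rho$ gives mass at most $2s_1/a^2$ to $\{h\ge2a\}$. By (\ref{A3}) and $\Scal\ge-K_0$, it gives mass at most
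\[
\frac{(m+1)/s_1+K_0}{L+K_0}
\]
to $\{\Scal>L\}$. Choose $L$ so that this is at most $s_1$. Then the complement of $V_{j,L}$ has mass at most $(1+2/a^2)s_1$. Moreover (\ref{A1}) and (ii) give
\[
\int|\psi-y|^2\rho\le m(1+\eta)^2s\le m(1+4\eta)s.
\]

Now apply (\ref{eq-gibbs}) and (\ref{A2}) with
\[
W=\frac{|\psi-y|^2}{2s}+\frac1{\sqrt{s_1}}\,\mathbf{1}_{M_j\setminus V_{j,L}}.
\]
We obtain
\[
\int_{V_{j,L}}e^{-|\psi-y|^2/2s}+V_0\,e^{-1/\sqrt{s_1}}\ \ge\ (2\pi s)^{m/2}\exp\big(-\vare-2m\eta-(1+2/a^2)\sqrt{s_1}\big).
\]
For sufficiently small $s_1$ this implies
\be
\int_{V_{j,L}}e^{-|\psi-y|^2/2s_2}\ge(2\pi s_1)^{m/2}e^{-3\vare-2m\eta}\qquad\forall y\in A_j.
\ee
The integral of the left side over all $y\in\R^m$ is $(2\pi s_2)^{m/2}\vol(V_{j,L})$. Thus for all large $j$,
\[
\vol(V_{j,L})\ge(1+\vare)^{-m/2}(1-2\vare)\,e^{-3\vare-2m\eta}|A|.
\]
Since $\vare$ was arbitrary, we obtain (\ref{eq-goal}).
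\end{proof}

\end{document}
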